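\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cM}{{\cal M}}
\newcommand{\cH}{{\cal H}}
\newcommand{\cO}{{\cal O}}
\newcommand{\sM}{\mathsf M}
\newcommand{\sL}{\mathsf L}
\newcommand{\Prim}{{\rm Prim}}
\newcommand{\half}{\tfrac12}

\title{The Complete Physical Spectrum of\\ Hybrid Superstrings in NS-NS Plane Waves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The physical state conditions of the hybrid superstring in four-dimensional NS-NS plane waves are solved at every mass level, for an arbitrary unitary internal sector. Every solution is gauge equivalent to a sum of products of an $N=2$ primary of the four-dimensional fields and an internal $N=2$ primary. The spectral flow of the internal sector serves as a picture number that commutes with supersymmetry. Fixing it leaves only three values of the $\rho$-momentum, and we determine the remaining gauge freedom. The hybrid and RNS spectra coincide. We construct the massless fermions that were thought to be absent from the hybrid string, and we show that the boson-fermion asymmetry is an index of the internal chiral ring. The general solution also applies to Calabi-Yau compactifications to flat space-time.
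\end{abstract}

\section{Introduction}\label{intro}

The Nappi-Witten plane wave $H_4$ is one of the few curved space-times in which strings can be quantized exactly \cite{NW,KK}. Combined with an $N=2$ superconformal field theory $\cM$ with $c=9$, it gives superstring vacua that include Penrose limits of $AdS_3\times S^1$ backgrounds \cite{HS}. Kunitomo \cite{K} formulated these vacua in the hybrid formalism \cite{B,BV}, where their supersymmetry is manifest. The model contains short strings, whose transverse fields have a twist $0<\eta<1$, and long strings, for which $\eta=0$.

Only a small part of its spectrum has been obtained in hybrid variables. In Ref.~\cite{K}, the internal state was taken to be an (anti-)chiral primary, and the $\rho$-momentum $l$ was restricted to $0,\pm1$. The equations were then solved at the levels $0,\eta,1-\eta$ for the short string and at the ground level for the long string. Two massless bosons and no massless fermion were found in the short string sector, and it was concluded that the hybrid and Ramond-Neveu-Schwarz (RNS) spectra are inequivalent.

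In this paper, we solve the equations at all levels, without an ansatz. The main result, Eq.~(\ref{main}), is that the whole physical spectrum is spanned by products
\begin{equation}
 V=v\otimes\cO .
\end{equation}
Here $\cO$ is an $N=2$ primary of $\cM$, and $v$ is a primary of the four-dimensional $N=2$ algebra with the opposite weight and charge. Internal descendants are never needed. Each state is obtained once if $\cO$ runs over the primaries of charge $\eta$ $(l=0)$, the primaries of charge $\eta-1$ $(l=1)$, and the chiral primaries of charge $\eta+1$ $(l=-1)$. No gauge freedom remains unless $\cO$ is (anti-)chiral.

The third family contains massless fermions, and with them the hybrid and RNS spectra agree. The boson-fermion asymmetry is present in both formalisms. It equals $n_\eta-n_{1+\eta}+n_{2+\eta}$, where $n_Q$ is the number of chiral primaries of charge $Q$.

Several all-level results precede ours. In flat space-time, Berkovits \cite{BSFT} removed the picture degeneracy by summing over pictures. This leaves three coupled string fields that contain arbitrary internal excitations. A spectrum generating algebra for the hybrid string with flat internal directions was given in Ref.~\cite{SGA}. The DDF operators of the plane wave \cite{HS,K} do not generate the excitations of $\cM$. On the RNS side, the no-ghost theorem is known in every picture \cite{D}, and the universal part of the flat four-dimensional spectrum has been counted \cite{LMST}. Direct solutions of the hybrid constraints have been obtained at low levels \cite{BL1,BL2,GN}. To our knowledge, the completeness of products of primaries is new even in flat space-time. The idea of trading internal descendants for longitudinal excitations comes from the bosonic string \cite{Br}, and our use of Verma modules is modeled on its BRST cohomology \cite{LZ}.

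The plan of the paper is the following. In \S\ref{hyb}, we recall the model. In \S\ref{flow}, we relate the internal spectral flow to the picture and count the physical states. The four-dimensional primaries are counted independently in \S\ref{prim}. In \S\ref{phys}, we compare the two counts to obtain the general solution, and we apply it to short and long strings. We conclude in \S\ref{summary}.

\section{Hybrid superstrings in NS-NS plane waves}\label{hyb}

We follow Ref.~\cite{K} and treat the holomorphic sector, but we use untwisted superconformal generators. The four-dimensional fields satisfy
\begin{gather}
 X^+(z)X^-(w)\sim Z(z)Z^*(w)\sim-\log(z-w),\qquad
 \rho(z)\rho(w)\sim\log(z-w),\nonumber\\
 \theta^{\alpha\alpha'}(z)p_{\beta\beta'}(w)\sim
 \frac{\delta^\alpha_\beta\delta^{\alpha'}_{\beta'}}{z-w}\qquad(\alpha,\alpha'=\pm).
\end{gather}
They carry an $N=2$ algebra with $c=-3$,
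\begin{gather}
 T_4=-\partial X^+\partial X^--\partial Z\partial Z^*
 -p_{\alpha\alpha'}\partial\theta^{\alpha\alpha'}+\half\partial\rho\partial\rho,
 \qquad I_4=i\partial\rho,\nonumber\\
 G^+_4=e^{-i\rho}d_{--}d_{+-},\qquad G^-_4=e^{i\rho}d_{-+}d_{++},\label{n2}
\end{gather}
where
\begin{align}
 d_{--}&=p_{--}-\half i\partial X^+\theta^{++}-\half i\partial Z\theta^{-+}+\cdots,\nonumber\\
 d_{+-}&=p_{+-}+\half i\partial X^-\theta^{-+}-\half i\partial Z^*\theta^{++}+\cdots,\nonumber\\
 d_{++}&=p_{++}-\half i\partial X^+\theta^{--}-\half i\partial Z^*\theta^{+-}+\cdots,\nonumber\\
 d_{-+}&=p_{-+}+\half i\partial X^-\theta^{+-}-\half i\partial Z\theta^{--}+\cdots.\label{dd}
\end{align}
The omitted terms are cubic in the $\theta$'s, and each contains $\theta^{+-}$ or $\theta^{-+}$. The two currents in $G_4^+$ anticommute with each other and with themselves, and so do the two in $G_4^-$. We will also use
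\begin{equation}
 d_{--}(z)d_{++}(w)\sim-\frac{\Pi^+(w)}{z-w},\qquad
 \Pi^+=i\partial X^++\half\theta^{+-}\partial\theta^{-+}-\half\partial\theta^{+-}\theta^{-+}.\label{ddope}
\end{equation}

Let $\alpha^\pm_m$ and $\rho_m$ be the modes of $i\partial X^\pm$ and $i\partial\rho$. The Fock space $F$ is specified by
\begin{equation}
 \alpha^+_0=k=p+\eta\quad(p\in\ZZ,\ 0\le\eta<1),\qquad\alpha^-_0=j,
\end{equation}
and, if $\eta=0$, by transverse momenta $(q,q^*)$. The modes of $(i\partial Z,\theta^{++},p_{--})$ lie in $\eta+\ZZ$, those of $(i\partial Z^*,\theta^{--},p_{++})$ lie in $-\eta+\ZZ$, and the others are integral. Positive modes annihilate the ground states, which are polynomials in the zero modes of the $\theta$'s times vectors $|l\rangle$ with $\rho_0=l-\eta$. We include all $l\in\ZZ$ in $F$. A state of oscillator level $N$ has
\begin{equation}
 L_{4,0}=N-\mu-\half\rho_0^2-\half\eta(1-\eta),\qquad \mu\equiv-kj-qq^*,\label{L0}
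\end{equation}
where $qq^*$ is absent for $\eta\ne0$. We call $\mu$ the mass level. We assume $k\ne0$ until \S\ref{long}; this is automatic for short strings.

We write $\sM(\Delta,Q)$ for the NS Verma module of the $c=9$ algebra generated by a primary $\cO$ of weight $\Delta$ and charge $Q$, and $\sL(\Delta,Q)$ for its irreducible quotient. Below, an internal module $K$ is any subquotient of a finite sum of Verma modules with $Q\in\eta+\ZZ$. It need not be unitary. Its spectral flow $K^n$ is the same vector space with the action
\begin{equation}
 L_m\to L_m+nI_m+\tfrac32n^2\delta_{m,0},\qquad
 I_m\to I_m+3n\delta_{m,0},\qquad G^\pm_r\to G^\pm_{r\pm n}.\label{sf}
\end{equation}
A descendant of relative charge $a$ has level at least $a^2/2$. Hence $L_0$ is bounded below on each $K^n$, and its eigenspaces are finite dimensional.

The total generators $(T,G^\pm,I)$ on $F\otimes K$ are the sums of (\ref{n2}) and the internal ones. They have $c=6$ and extend to an $N=4$ algebra. Of the additional generators we mainly need
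\begin{equation}
 I^{++}(z)=U z^{I_0}\exp\Big(\sum_{m>0}\frac{I_{-m}}mz^m\Big)
 \exp\Big(-\sum_{m>0}\frac{I_m}mz^{-m}\Big),\qquad
 \widetilde G^+_{m+r}=[I^{++}_m,G^-_r].\label{Ipp}
\end{equation}
Here $U$ raises the charge by two and commutes with $I_m$ for $m\neq0$. The normalization of $\widetilde G^+$ is irrelevant. With the internal $U(1)$ current written as $-\sqrt3i\partial\widehat H_2$, we have $I^{\pm\pm}=e^{\pm(i\rho-\sqrt3i\widehat H_2)}$. Thus $I^{++}$ and $\widetilde G^+$ map $F\otimes K$ to $F\otimes K^1$.

The physical state conditions are
\begin{equation}
 I_0V=0,\qquad G^+_{-1/2}\widetilde G^+_{-1/2}V=0,\qquad
 \delta V=G^+_{-1/2}\Lambda+\widetilde G^+_{-1/2}\widetilde\Lambda.\label{psc}
\end{equation}
They can be studied for one internal module at a time, with $V,\Lambda\in F\otimes K$ and $\widetilde\Lambda\in F\otimes K^{-1}$. We denote the space of solutions modulo gauge transformations by $\cH(K)$.

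The four supercharges ${\cal Q}^{\alpha\alpha'}$ of Ref.~\cite{K} contain neither $\rho$ nor internal fields, and they anticommute with $G^+_{-1/2}$ and $\widetilde G^+_{-1/2}$. Since $G^+(z)\propto[G^+_{-1/2},I(z)]$ and $G^-(z)\propto[\widetilde G^+_{-1/2},I^{--}(z)]$, they (anti-)commute with the total $N=2$ algebra, and hence with (\ref{n2}). Any condition written in terms of (\ref{n2}) is therefore manifestly supersymmetric. The charges ${\cal Q}^{\pm\pm}$ shift $j$ by $\pm1$, while $\{{\cal Q}^{-+},{\cal Q}^{+-}\}=-j$.

We will repeatedly use the following \emph{filtration argument}. Suppose that a complex with finite-dimensional terms has an additional grading, and that the cohomology of the lowest-degree part of the differential lies in a single ghost number. Then the associated spectral sequence degenerates, and the full cohomology is isomorphic to that of the lowest-degree part.

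\section{Spectral flow and pictures}\label{flow}

\subsection{The RNS content of an internal module}

The RNS variables are bosonized by $\psi^+=e^{iH_0}$, $\psi=e^{iH_1}$, $c=e^\sigma$, $\xi=e^\chi$, $\gamma=e^{\phi-\chi}$ and $I_\cM=-\sqrt3i\partial H_2$. The hybrid fields $\theta^{\alpha\alpha'}=e^{\phi_{\alpha\alpha'}}$, $\rho$ and $\widehat H_2$ are defined by \cite{K}
\begin{align}
 \phi_{\pm-}&=\pm\tfrac i2(H_0+H_1)-\tfrac i2\sqrt3H_2+\half\phi,\nonumber\\
 \phi_{\pm+}&=\pm\tfrac i2(H_1-H_0)+\tfrac i2\sqrt3H_2-\tfrac32\phi+\chi+\sigma,\nonumber\\
 \rho&=\sqrt3H_2+3i\phi-2i\chi-i\sigma,\qquad
 \widehat H_2=H_2+\sqrt3i(\phi-\chi).\label{redef}
\end{align}
This is followed by a similarity transformation that preserves the weight, the ghost number and the picture. Its generator is built from the free fields and the internal $G^-$.

We take from Refs.~\cite{B,K} the following fact. These two steps turn the BRST charge $Q_B$, the ghost zero mode $\eta_0$ and the ghost number into $G^+_{-1/2}$, $\widetilde G^+_{-1/2}$ and $I_0$, respectively. These are operator identities that use only the $N=2$ algebra of $\cM$, so they hold for every $K$ and are compatible with module maps.

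Let us determine which RNS states correspond to $F\otimes K$. A hybrid state has a momentum factor
\begin{equation}
 \exp\big(n_1\phi_{--}+n_2\phi_{+-}+n_3\phi_{++}+n_4\phi_{-+}-i\rho_0\rho-iQ\widehat H_2/\sqrt3\big),
\end{equation}
with
\begin{equation}
 n_1,Q\in\eta+\ZZ,\qquad n_3,\rho_0\in-\eta+\ZZ,\qquad n_2,n_4\in\ZZ.\label{hlat}
\end{equation}
Equating the exponent to $is_0H_0+is_1H_1-iQ'H_2/\sqrt3+m_\phi\phi+m_\chi\chi+m_\sigma\sigma$, we find
\begin{gather}
 s_0=\half(-n_1+n_2-n_3+n_4),\qquad s_1=\half(-n_1+n_2+n_3-n_4),\nonumber\\
 m_\sigma=n_3+n_4-\rho_0,\qquad m_\chi=m_\sigma-\rho_0-Q,\nonumber\\
 P\equiv m_\phi+m_\chi=\rho_0+\half(n_1+n_2-n_3-n_4),\qquad Q'=Q+3P.\label{dict}
\end{gather}
Here $P$ is the picture. It is integral for bosons and half-odd for fermions. These relations imply
\begin{gather}
 2n_2=s_0+s_1+Q'-m_\phi,\qquad n_2+n_4=m_\sigma+P+s_0,\nonumber\\
 n_1=n_2-s_0-s_1,\qquad n_3=n_4+s_1-s_0.
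\end{gather}
Consequently, for $Q\in\eta+\ZZ$, the conditions (\ref{hlat}) are equivalent to
\begin{gather}
 m_\sigma,\,m_\chi,\,2P\in\ZZ,\qquad s_0\in P+\ZZ,\qquad s_1\in P-\eta+\ZZ,\nonumber\\
 s_0+s_1+Q'-m_\phi\in2\ZZ.\label{gso}
\end{gather}
The first line defines the twisted NS and R sectors, and the second is the GSO projection.

The redefinition does not affect the part of $K$ that commutes with the $U(1)$ boson. The shift $Q'=Q+3P$ is therefore a spectral flow by $P$ units. Thus the part of $F\otimes K$ with picture $P$ is the GSO-projected large Hilbert space of picture $P$ with internal module $K^P$.

Let ${\cal B}_P(K')$ be the cohomology of $Q_B$ at ghost number one, in the small Hilbert space of picture $P-1$ with internal module $K'$. Since $\eta_0$ has no cohomology in the large Hilbert space, the map $V\mapsto\eta_0V$ gives
\begin{equation}
 \cH(K)\cong\bigoplus_{P\in\frac12\ZZ}{\cal B}_P(K^P).\label{diag}
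\end{equation}

\subsection{The number of physical states}

We compute ${\cal B}_P$ by the light-cone method \cite{KO}, which was extended to all pictures in Ref.~\cite{D}. We repeat the argument because we need it for twisted and non-unitary modules.

The RNS operator $L_0$ equals $\{Q_B,b_0\}$, so we may restrict to its kernel. This kernel is finite dimensional at each ghost number, since the ghost weight at fixed picture and ghost number grows as $m_\chi^2/2$. Consider the subcomplex annihilated by $b_0$. Give degree $\pm1$ to $\alpha^\pm_m$ $(m\ne0)$ and $\psi^\pm_r$. Up to normalization, the lowest-degree part of $Q_B$ is
\begin{equation}
 k\sum_{m\ne0}c_{-m}\alpha^-_m+k\sum_r\gamma_{-r}\psi^-_r .
\end{equation}

Each term acts on its own oscillators and has one-dimensional cohomology. For $c_{-m}\alpha^-_m$, this is the unexcited state. For $\gamma_{-r}\psi^-_r$, it is the state with no superghost excitation that is annihilated by $\psi^-_r$ if $\gamma_{-r}$ is a creation operator, and by $\psi^+_{-r}$ otherwise. The product of these states is
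\begin{equation}
 c\,e^{(P-1)\phi}e^{-iPH_0},\label{lcvac}
\end{equation}
which has ghost number one and weight $-\half$.

By the filtration argument, the cohomology of the subcomplex consists of (\ref{lcvac}) times the on-shell transverse states. In particular, it lies only at ghost number one. The quotient of the full complex by this subcomplex is a copy of it with ghost number raised by one. The long exact sequence then identifies this cohomology with ${\cal B}_P$.

There are two consequences. First, a short exact sequence of internal modules gives a short exact sequence of the spaces ${\cal B}_P$, because the subcomplex has cohomology in only one degree. By (\ref{diag}),
\begin{equation}
 \cH(K/K_1)=\cH(K)/\cH(K_1)\qquad\text{for every submodule }K_1\subset K.\label{exact}
\end{equation}
Second, putting $s_0=-P$ and $m_\phi=P-1$ in (\ref{gso}), we see that the transverse states obey
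\begin{equation}
 s_1\in P-\eta+\ZZ,\qquad s_1+Q'+1\in2P+2\ZZ,\label{lcgso}
\end{equation}
and the mass-shell condition
\begin{equation}
 \mu=N_Z+N_{H_1}+\half s_1^2+\half\eta(1-\eta)+L_0|_{K'}-\half .\label{shell}
\end{equation}
Here $N_Z$ and $N_{H_1}$ are oscillator levels. For a fixed module $K'$, these conditions depend only on $P$ modulo one. This is the usual picture independence.

Now set $K'=K^P$ and sum over $P$. For a vector of charge $Q$ in $K$, define
\begin{equation}
 n=-\half(s_1+Q+P),\qquad t=\half(Q+3P-s_1),\qquad\text{so that}\quad 2P=t-n-Q.\label{tri}
\end{equation}
The pairs $(P,s_1)$ allowed by (\ref{lcgso}) correspond bijectively to the pairs $n\in\ZZ+\half$, $t\in\eta+\half+\ZZ$. Moreover,
\begin{equation}
 s_1^2+\tfrac13(Q+3P)^2=t^2+\tfrac13(Q+3n)^2 .
\end{equation}
Using $\half\eta(1-\eta)=\frac18-\half(\eta-\half)^2$, we can rewrite (\ref{shell}) as
\begin{equation}
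 \mu=N_Z+\big[N_{H_1}+\half t^2-\half(\eta-\half)^2\big]+L_0|_{K^n}-\tfrac38 .
\end{equation}
The bracket is the level of a bosonized complex fermion with the same twist as $Z$. Let $F^\perp$ be the Fock space of this fermion and $(Z,Z^*)$, and let $N^\perp$ be its level. We have shown that
\begin{equation}
 \cH(K)\cong\Big\{\text{states in }F^\perp\otimes\bigoplus_{n\in\ZZ+\frac12}K^n
 \text{ with }\ N^\perp+L_0-\tfrac38=\mu\Big\}.\label{count}
\end{equation}
The right-hand side is the light-cone Green-Schwarz spectrum. It is finite dimensional, because the weight of a descendant of relative charge $a$ in $\sM(\Delta,Q)^n$ is at least $\Delta+nQ+n^2+\half(a+n)^2$.

\subsection{A supersymmetric choice of picture}\label{orbit}

The NS space of $\cM$ is a direct sum of unitary modules $\sL(\Delta,Q)$. It must be closed under integral spectral flow for $\widetilde G^+$ to act, so it is a sum of orbits $\{\sL^m\}_{m\in\ZZ}$. Only orbits with charges in $\eta+\ZZ$ can satisfy $I_0V=0$.

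The RNS spectrum of an orbit consists of the cohomology of every integral and half-odd flow of $\sL$, each taken in one picture. By (\ref{diag}), this is exactly $\cH(\sL)$. The space $\cH(\sL^m)$ contains the same states with all pictures lowered by $m$. Hence \emph{keeping one module in each orbit gives exactly one copy of the RNS spectrum}. Unlike a restriction on $P$, this choice commutes with the supercharges.

There is a convenient module to keep. Let $\cO$ be the primary of $\sL(\Delta,Q)$. By (\ref{sf}), the only positive mode of the flowed algebra that can act nontrivially on $\cO$ in $\sL^1$ is the original $G^-_{-1/2}$. If $G^-_{-1/2}\cO=0$, then $\cO$ is the primary of $\sL^1$. It has charge $Q+3$ and is chiral. Otherwise $G^-_{-1/2}\cO$ is the primary of $\sL^1$. It has charge $Q+2$, and it is not chiral, since $G^+_{1/2}G^-_{-1/2}\cO\ne0$.

Along an orbit, the charge of the primary therefore increases in steps of two or three. A step is three precisely when it ends on a chiral primary. Such a sequence either meets $\{\eta-1,\eta\}$ exactly once, or jumps from $\eta-2$ to a chiral primary of charge $\eta+1$. Every orbit thus contains exactly one module from the list
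\begin{equation}
 \begin{array}{llll}
 {\rm(a)}&Q=\eta,&\Delta\ge\half\eta,&l=0,\\[2pt]
 {\rm(b)}&Q=\eta-1,&\Delta\ge\half(1-\eta),&l=1,\\[2pt]
 {\rm(c)}&Q=\eta+1,&\Delta=\half(1+\eta),&l=-1.
 \end{array}\label{list}
\end{equation}
The last column gives the value $l=\eta-Q$ that makes a state built on the primary neutral. For $\eta=0$, the orbits are the representations of Odake's algebra \cite{O}.

At this stage, a solution in $F\otimes\sL$ may still involve internal descendants of many charges, and hence many values of $l$. The next two sections remove them.

\section{Primary states of the four-dimensional sector}\label{prim}

In this section, all generators are those of (\ref{n2}). Let $\mathfrak n_+$ be the algebra of their positive modes, and define
\begin{equation}
 \Prim(\Delta,Q)=\{v\in F:\ L_0v=-\Delta v,\quad I_0v=-Qv,\quad\mathfrak n_+v=0\}.
\end{equation}
Since $I_1$ and $G^\pm_{1/2}$ generate $\mathfrak n_+$, the last condition amounts to $I_1v=G^\pm_{1/2}v=0$.

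This space is the ghost-number-zero cohomology of the Lie superalgebra differential
\begin{equation}
 \delta=\sum_{m>0}(\omega^L_mL_m+\omega^I_mI_m)
 +\sum_{r>0}(\omega^+_rG^+_r+\omega^-_rG^-_r)+\delta_{\rm gh},
\end{equation}
acting on $F$-valued polynomials in the ghosts $\omega$. The part $\delta_{\rm gh}$ contains a term $\omega^A\omega^B\partial/\partial\omega^C$ for each structure constant of $\mathfrak n_+$. Each ghost has weight and charge opposite to those of its generator, and we restrict to total weight $-\Delta$ and total charge $-Q$. At ghost number $i$, we have $|\rho_0+Q|\le i$, and the ghosts have positive weights. By (\ref{L0}), each term of the complex is finite dimensional.

We simplify $\delta$ in two steps. In the first, we assign the degrees
\begin{equation}
 \deg\alpha^\pm_m=\pm1\ \ (m\ne0),\qquad\deg\theta^{\pm\mp}=1,\qquad
 \deg p_{\pm\mp}=-1,\qquad\deg\omega^L=\deg\omega^\pm=1,
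\end{equation}
and degree zero to everything else. The lowest parts of $L_m$, $d_{+-}$ and $d_{-+}$ are $k\alpha^-_m$, $p_{+-}$ and $p_{-+}$, all of degree $-1$. The lowest parts of $d_{--}$ and $d_{++}$ have degree zero and are
\begin{equation}
 \kappa=p_{--}-\frac k{2z}\theta^{++},\qquad\bar\kappa=p_{++}-\frac k{2z}\theta^{--}.
\end{equation}
In $\delta_{\rm gh}$, the terms $\delta_{IG}$ that come from $[I,G^\pm]$ have degree zero, and all others have positive degree. The lowest part of $\delta$ is therefore
\begin{equation}
 \delta'=\sum_{m>0}(k\,\omega^L_m\alpha^-_m+\omega^I_m\rho_m)
 +\sum_{r>0}\big(\omega^+_r(e^{-i\rho}\kappa\,p_{+-})_r
 +\omega^-_r(e^{i\rho}p_{-+}\bar\kappa)_r\big)+\delta_{IG}.
\end{equation}

The modes of $\kappa$ and $\bar\kappa$ satisfy $\{\kappa_r,\bar\kappa_s\}=-k\delta_{r+s,0}$. They anticommute with those of
\begin{equation}
 S=p_{--}+\frac k{2z}\theta^{++},\qquad\bar S=p_{++}+\frac k{2z}\theta^{--}.
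\end{equation}
Because $k\neq0$, these two complex fermions can replace $(\theta^{\pm\pm},p_{\pm\pm})$. The fields $(Z,Z^*,S,\bar S)$ generate a copy of $F^\perp$, on which $\delta'$ does not act.

For the second step, we bosonize $\kappa$. Let $u_m$ be the modes of its number current, with $[u_m,u_{m'}]=m\delta_{m+m',0}$. We fix the zero mode by requiring $\kappa(z)\sim z^{u_0-1/2}$ on the lowest state of each charge. Then $u_0\in\half-\eta+\ZZ$, and this lowest state has level $\half u_0^2-\half(\half-\eta)^2$. Set
\begin{equation}
 n=\rho_0-u_0\in\ZZ+\half,\qquad h_m=u_m-\rho_m,\qquad g_m=\half(u_m+\rho_m)\quad(m\ne0).
\end{equation}
Since $[\rho_m,\rho_{m'}]=-m\delta_{m+m',0}$, the only nonzero commutators of these oscillators are $[g_m,h_{m'}]=m\delta_{m+m',0}$. Up to nonzero constants,
\begin{equation}
 e^{-i\rho}\kappa=W z^{-n-\frac12}E(z),\qquad
 e^{i\rho}\bar\kappa=W^{-1}z^{n-\frac12}E(z)^{-1},\qquad
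 E(z)=\exp\Big(-\sum_{m\ne0}\frac{h_m}mz^{-m}\Big).
\end{equation}
The invertible operator $W$ raises both $\rho_0$ and $u_0$ by one, so $n$ is conserved. Null exponentials of this kind already appear in the $N=2$ description of the Green-Schwarz string \cite{B92}.

Now assign degree $+1$ to $h_m$ and $\omega^I_m$, degree $-1$ to $g_m$, and degree zero to the rest. The lowest part of $E$ is $1$, the lowest part of $\rho_m=g_m-\half h_m$ is $g_m$, and $\delta_{IG}$ has degree one. Up to nonzero coefficients, the lowest part of $\delta'$ is
\begin{equation}
 \delta''=\sum_{m>0}(\omega^L_m\alpha^-_m+\omega^I_mg_m)
 +\sum_{r>0}\big(\omega^+_rW(p_{+-})_{r-n}+\omega^-_rW^{-1}(p_{-+})_{r+n}\big).
\end{equation}
The factors $W^{\pm1}$ can be absorbed into $\omega^\pm$.

For each $n$, we build the Fock space of $(\theta^{\pm\mp},p_{\pm\mp})$ on the vector annihilated by $(p_{\pm\mp})_{r\mp n}$ and $\theta^{\pm\mp}_{r\pm n}$ for all $r>0$. This vector has level $n^2-\frac14$. Then $\delta''$ is the exterior derivative on polynomials in the even variables $\alpha^+_{-m},h_{-m}$ and the odd variables $\theta^{\pm\mp}_{-r\pm n}$ $(m,r>0)$. By the Poincar\'e lemma, its cohomology lies at ghost number zero and consists of the states independent of these variables. Apart from $F^\perp$, these states are freely generated by
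\begin{equation}
 \alpha^-_{-m},\qquad g_{-m},\qquad(p_{+-})_{-r-n},\qquad(p_{-+})_{-r+n}\qquad(m,r>0).\label{left}
\end{equation}
Applying the filtration argument twice, we find that $\delta'$ and $\delta$ have cohomology isomorphic to this one.

It remains to impose the charge and the weight. We have $\rho_0=-Q$ and $u_0=-Q-n$. Let $N'$ be the level carried by (\ref{left}). By (\ref{L0}), the condition $L_0=-\Delta$ reads
\begin{equation}
 N^\perp+N'+\big(n^2-\tfrac14\big)+\half(Q+n)^2-\half\big(\half-\eta\big)^2
 -\mu-\half Q^2-\half\eta(1-\eta)=-\Delta,
\end{equation}
that is,
\begin{equation}
 \mu=N^\perp+\big(\Delta+nQ+\tfrac32n^2+N'\big)-\tfrac38 .
\end{equation}
The operators (\ref{left}) have levels $m$, $m$, $r+n$ and $r-n$. These are the levels that the internal $L_{-m}$, $I_{-m}$, $G^+_{-r}$ and $G^-_{-r}$ acquire under the flow (\ref{sf}), and the statistics also agree. The expression in parentheses therefore runs over the spectrum of $L_0$ on $\sM(\Delta,Q)^n$, with the correct multiplicities. Comparing with (\ref{count}), we obtain
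\begin{equation}
 \dim\Prim(\Delta,Q)=\dim\cH(\sM(\Delta,Q))<\infty .\label{equal}
\end{equation}

\section{Physical spectrum}\label{phys}

\subsection{The general solution}

Let $v\in\Prim(\Delta,Q)$. Then $V=v\otimes\cO$ is a primary of the total algebra with zero weight and charge. Such a state solves (\ref{psc}) \cite{BV}. Indeed, $A=G^+_{-1/2}V$ satisfies $I_0A=A$ and $I_mA=0$ for $m>0$, so (\ref{Ipp}) gives $I^{++}_{-1}A=0$. We also have $G^-_{1/2}A\propto(2L_0-I_0)V=0$. Hence
\begin{equation}
 \widetilde G^+_{-1/2}G^+_{-1/2}V=[I^{++}_{-1},G^-_{1/2}]A=0,
\end{equation}
and the two operators on the left anticommute.

We now show that these solutions are never pure gauge when the internal module is $\sM=\sM(\Delta,Q)$. Let $\mathfrak n_-$ be the algebra of negative modes, acting on $F\otimes\sM$ through the total generators. Since $\sM$ is freely generated from $\cO$ by $\mathfrak n_-$, there is a linear map $\pi:F\otimes\sM\to F$ defined by
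\begin{equation}
 \pi(v\otimes\cO)=v,\qquad
 \pi(v\otimes aw)=-(-1)^{|a||v|}\pi(av\otimes w)\qquad(a\in\mathfrak n_-).\label{pi}
\end{equation}
It annihilates $\mathfrak n_-(F\otimes\sM)$, and in particular $G^+_{-1/2}\Lambda$.

The other gauge variation can be written
\begin{equation}
 \widetilde G^+_{-1/2}\widetilde\Lambda
 =I^{++}_0G^-_{-1/2}\widetilde\Lambda-G^-_{-1/2}I^{++}_0\widetilde\Lambda .
\end{equation}
The second term lies in $\mathfrak n_-(F\otimes\sM)$. In the first, $G^-_{-1/2}\widetilde\Lambda$ has charge $-2$. Thus $I^{++}_0$ selects the coefficient of $z^1$ in the product of the two exponentials in (\ref{Ipp}). Every term of this coefficient has some $I_{-m}$ with $m>0$ on the left. The first term therefore lies in $\mathfrak n_-(F\otimes\sM)$ as well.

Hence $\pi$ is gauge invariant, and the map $v\mapsto v\otimes\cO$ from $\Prim(\Delta,Q)$ to $\cH(\sM)$ is injective. By (\ref{equal}), it is bijective:
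\begin{equation}
 \cH(\sM(\Delta,Q))\cong\Prim(\Delta,Q)\otimes\cO .\label{verma}
\end{equation}
Its inverse is $\pi$. In other words, for any solution $V\in F\otimes\sM$, the vector $\pi(V)$ is primary, and $V$ is gauge equivalent to $\pi(V)\otimes\cO$. By (\ref{exact}), the products $v\otimes\cO$ also span $\cH(\sL(\Delta,Q))$, for every $\Delta$ and $Q$.

To find the residual gauge freedom, we use the known structure of unitary $N=2$ modules \cite{BFK,char}. For $c=9$, $|Q|<2$ and $\Delta\ge|Q|/2$, the maximal submodule of $\sM(\Delta,Q)$ is generated by the singular vectors $G^\pm_{-1/2}\cO$ for those signs with $2\Delta=\pm Q$. In particular, it vanishes for $\Delta>|Q|/2$. This covers the whole list (\ref{list}).

The submodule generated by $G^\pm_{-1/2}\cO$ is a quotient of $\sM(\Delta+\half,Q\pm1)$. By (\ref{verma}) and (\ref{exact}), its physical states are spanned by $w\otimes G^\pm_{-1/2}\cO$ with $w\in\Prim(\Delta+\half,Q\pm1)$. The map $\pi$ sends these to $G^\pm_{4,-1/2}w$, up to sign. Together with \S\ref{orbit}, this proves our main result.

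\medskip
\noindent\textbf{Theorem.} \emph{Let $k\ne0$. At every mass level, and for every module in the list (\ref{list}), the map $v\mapsto v\otimes\cO$ induces an isomorphism}
\begin{equation}
 \cH(\sL(\Delta,Q))\cong
 \Prim(\Delta,Q)\Big/\sum_{\pm:\ 2\Delta=\pm Q}G^\pm_{4,-1/2}\,\Prim(\Delta+\half,Q\pm1).\label{main}
\end{equation}
\emph{These isomorphisms commute with the four supercharges. The direct sum of (\ref{main}) over the primaries of $\cM$ of types (a), (b) and (c) is exactly one copy of the RNS physical spectrum.}
\medskip

The multiplicities follow from (\ref{count}). Inserting the $N=2$ characters \cite{char} and using Jacobi's triple product identity, we obtain
\begin{equation}
 Z_{\Delta,Q}(x)\equiv\sum_\mu x^\mu\dim\cH(\sL(\Delta,Q))
 =2Z^\perp(x)\prod_{m\ge1}\Big(\frac{1+x^m}{1-x^m}\Big)^2
 \sum_{n\in\ZZ+\frac12}\epsilon_n\,x^{\Delta+nQ+n^2-\frac14}.\label{Z}
\end{equation}
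Here
\begin{equation}
 Z^\perp(x)=\prod_{m\ge0}\frac{(1+x^{m+\eta})(1+x^{m+1-\eta})}{(1-x^{m+\eta})(1-x^{m+1-\eta})},
\end{equation}
with the vanishing factor in the denominator omitted for $\eta=0$, and
\begin{equation}
 \epsilon_n=\begin{cases}
 1,&\Delta>|Q|/2,\\
 (1+x^{\frac12\pm n})^{-1},&\Delta=\pm Q/2\ne0,\\
 (1-x)(1+x^{\frac12+n})^{-1}(1+x^{\frac12-n})^{-1},&\Delta=Q=0.
 \end{cases}
\end{equation}

\subsection{Physical states of short strings}

Let $0<\eta<1$. For the three (anti-)chiral primaries in (\ref{list}), Eq.~(\ref{Z}) gives
\begin{align}
 l=0:\quad&1+4x^\eta+2x^{1-\eta}+\cdots,\nonumber\\
 l=1:\quad&1+2x^\eta+4x^{1-\eta}+\cdots,\nonumber\\
 l=-1:\quad&1+2x^\eta+2x^{1-\eta}+\cdots.
\end{align}
The omitted terms are of order $x^{2\eta}$, $x^{2-2\eta}$ or $x$. The first two lines reproduce the six solutions of Ref.~\cite{K}. The coefficients $1$, $2$ and $4$ correspond to a single boson, an (anti-)chiral superfield and an unconstrained superfield, respectively.

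The third line shows that there is also a massless state with $l=-1$. It is
\begin{equation}
 V=v\otimes\cO_{1+\eta},\qquad v=(d_{++})_{-\eta}\,\theta^{+-}_0|-1\rangle,\qquad j=0,\label{fermion}
\end{equation}
where $\cO_{1+\eta}$ is any chiral primary of charge $1+\eta$. Although massless, it lies at oscillator level $N=\eta$. This corrects the statement in Ref.~\cite{K} that no physical state with $l=-1$ exists at that level.

Let us verify (\ref{fermion}) directly. By (\ref{L0}), $v$ has weight $-\half(1+\eta)$. It is annihilated by $I_{4,1}$ and $G^+_{4,1/2}$, since the results would have negative oscillator level. Next, the modes of $d_{++}$ and $d_{-+}$ all anticommute. Their positive modes annihilate $\theta^{+-}_0|-1\rangle$, and so does $(d_{-+})_0$, which acts on ground states with $j=0$ as $\partial/\partial\theta^{-+}_0$. Since $(d_{++})_{-\eta}^2=0$, it follows that
\begin{equation}
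 d_{-+}(z)d_{++}(z)v=O(z^\eta).
\end{equation}
The factor $e^{i\rho}$ is $O(z^{-1-\eta})$ on this state. Hence $G^-_4(z)v=O(z^{-1})$, and $v$ is primary.

In $G^+_{4,-1/2}v$, only the term containing $(d_{--})_\eta(d_{+-})_0$ survives. Using (\ref{ddope}), we find
\begin{equation}
 G^+_{4,-1/2}v=\pm k\,|0\rangle\ne0 .
\end{equation}
As $G^+_{4,-1/2}$ squares to zero, $v$ is not in its image. By (\ref{main}), the state (\ref{fermion}) is not pure gauge. Its momenta are $(n_1,n_2,n_3,n_4)=(\eta,1,-\eta,0)$ and $\rho_0=-1-\eta$ in the term containing $p_{++}$. Thus it has $P=-\half$ and is a fermion.

This fermion has no representative with $l=0,1$, even if descendants are allowed. At $\mu=0$, Eq.~(\ref{L0}) shows that a neutral state of weight zero with $l=0$ or $1$ needs an internal weight of at most $|Q|/2$. By unitarity, the internal state is then an (anti-)chiral primary of type (a) or (b), which belongs to a different orbit.

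We can now list all massless states. By (\ref{count}), they correspond to the Ramond ground states of $\cM$ in the relevant orbits, and there are no states with $\mu<0$. Ramond ground states are the flows by $n=-\half$ of chiral primaries, whose charges lie between $0$ and $3$ \cite{LVW}. With $t=\eta-\half$, Eq.~(\ref{tri}) gives $2P=\eta-Q$. The chiral primaries of charge $\eta$ and $2+\eta$ therefore give bosons, and those of charge $1+\eta$ give fermions. The primaries of charge $2+\eta$ are the flows of the anti-chiral primaries of type (b).

For $j\ne0$, the supercharges ${\cal Q}^{\pm\mp}$ pair bosons with fermions. For each value of $p$, the supertrace over all physical short string states is thus
\begin{equation}
 {\rm Tr}\,(-1)^{2P}x^\mu=n_\eta-n_{1+\eta}+n_{2+\eta}.\label{index}
\end{equation}
The same answer can be read directly in the RNS formalism. A massless Ramond state has $s_1=\half-\eta$ and $Q'=Q-\frac32$, where $Q$ is the charge of the chiral primary. The condition (\ref{lcgso}) keeps $Q=1+\eta$ and removes $Q=\eta$ and $2+\eta$. The two massless bosons have no Ramond partners in either formalism.

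In Ref.~\cite{HS}, which examined NS candidates, chiral primaries of charge between one and two seemed to give no BPS states. They give the fermions (\ref{fermion}). These are the plane-wave counterparts of the Ramond series of space-time chiral operators found for $AdS_3$ in Ref.~\cite{AGS}.

As an example, take the tensor product of five minimal models with $c=9/5$, with each irreducible NS module of each factor included once. The chiral primaries of charge $a/5$ are counted by the coefficient of $y^a$ in $(1+y+y^2+y^3)^5$. For $\eta=\frac15$, we find $(n_\eta,n_{1+\eta},n_{2+\eta})=(5,135,65)$. For $\eta=\frac25$, we find $(15,155,35)$. The index is $-65$ and $-105$, respectively, so the fermions are in excess.

\subsection{Physical states of long strings}\label{long}

For $\eta=0$, the generators (\ref{n2}) are those of the hybrid string in flat space-time. They are invariant under Lorentz transformations of the free fields, and our proof did not use the integrality of $k$. Any nonzero momentum $(k,j,q,q^*)$ can be transformed to one with $k\ne0$. Hence (\ref{main}) and (\ref{count}) hold for all long strings of nonzero momentum, including $p=0$. They also hold for any Calabi-Yau compactification to flat four-dimensional space-time. The fermion in $F^\perp$ now has a zero mode, so bosons and fermions are equal in number at every level.

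For the identity module, Eq.~(\ref{Z}) gives
\begin{equation}
 Z_{0,0}(x)=4+24x+\cdots .
\end{equation}
The first term is the vector multiplet found in Ref.~\cite{K}. The second agrees with the known universal states at the first massive level, namely a spin-two multiplet and two scalar multiplets \cite{BL2,LMST}. In Ref.~\cite{BL1}, where a further gauge condition was imposed, only the spin-two multiplet was obtained from vertex operators without internal fields. Equation (\ref{main}) shows that the scalar multiplets have such vertex operators too, as does every state of the identity orbit at higher levels.

\section{Summary and Discussion}\label{summary}

We have solved the physical state conditions of the hybrid superstring on $H_4\times\cM$ for all mass levels, all unitary internal modules and all nonzero momenta. The picture is fixed supersymmetrically by choosing one internal module in each spectral flow orbit. Every physical state is then a sum of products of two primaries with $l=0,\pm1$, and the residual gauge freedom is given by (\ref{main}). The conditions on the four-dimensional factor depend on $\cM$ only through the two numbers $\Delta$ and $Q$.

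The resulting spectrum is that of the RNS string. The question raised in Ref.~\cite{K}, of whether a different hybrid spectrum could be modular invariant, therefore does not arise. The asymmetry discovered there is real, and its value is the index (\ref{index}).

We have treated the holomorphic sector and have not studied the cohomology at zero momentum. Nor have we constructed the inner product in hybrid variables; positivity is inherited from the RNS light-cone space. Our choice of picture refers to the decomposition of $\cM$ into modules, which is not preserved by operator products. It is thus a statement about free strings and external states, and it does not replace the three-field action of Ref.~\cite{BSFT}. It would be interesting to know whether products of primaries are also complete for hybrid strings on $AdS_3$.

\end{document}
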